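\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\il}[1]{\ensuremath{\mathbf{IL}\mathsf{#1}}}
\newcommand{\all}{\il{(All)}}
\newcommand{\PS}{\texttt{PSPACE}}
\newcommand{\ES}{\texttt{EXPSPACE}}
\newcommand{\NE}{\texttt{2NEXPTIME}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{\widehat{#1}}

\title{Complexity of the interpretability logic \all\\ and of its sublogics \il{P_0}, \il{R}, \il{P_0W^*} and \il{WR}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the complexity of five extensions of the interpretability logic \il{}. Using a recent semantic characterization by Nedeljkovic, we prove that \all, the interpretability logic of all reasonable arithmetical theories, is \PS--complete. Four of its standard sublogics are strictly harder. The logics \il{P_0W^*} and \il{WR} are \ES--complete, and the logics \il{P_0} and \il{R} are co-\NE--complete.
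\end{abstract}

\section*{Introduction}

Since the work of Ladner \cite{ladner}, many modal logics have been shown to be \PS--complete. Among them are the provability logics \textbf{GL} (see \cite{chagrov-rybakov}) and \textbf{GLP} \cite{shapirovsky}. Interpretability logics, which go back to Visser \cite{visser}, add to \textbf{GL} a binary operator $\rhd$ for relative interpretability. Bou and Joosten \cite{bou-joosten} showed that already the closed fragment of the basic system \il{} is \PS--hard. Mikec, Pakhomov and Vukovi\'c \cite{mpv} proved that \il{} is \PS--complete, and asked whether this extends to other interpretability logics. Mikec \cite{mikec} proved that it extends to \il{W} and \il{P}.

The logic \all\ consists of the principles that hold in all reasonable arithmetical theories. Joosten and Visser \cite{joosten-visser} conjectured that it equals \il{P_0W^*}. Goris and Joosten \cite{goris-joosten} refuted this by finding the principle $\mathsf R$. We have
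\[
\il{}\subseteq\il{P_0}\subseteq\il{R}\subseteq\il{WR}\subseteq\all
\qquad\text{and}\qquad
\il{P_0}\subseteq\il{P_0W^*}\subseteq\il{WR}.
\]
Mikec and Vukovi\'c \cite{mikec-vukovic} proved that \il{P_0} and \il{R} are decidable. In a recent preprint, Nedeljkovic \cite{nedeljkovic} characterized \all\ by a class of finite frames and proved it decidable. To our knowledge, the complexity of these five extensions of \il{} has not been determined before.

We prove that \all\ is \PS--complete, that \il{P_0W^*} and \il{WR} are \ES--complete, and that \il{P_0} and \il{R} are co-\NE--complete. Moreover, every logic between \il{P_0} and \il{WR} is \ES--hard, and hence is not in \PS. So the theorem of \cite{mpv} holds at both ends of the first chain above, and fails for the three logics in between.

Our algorithm for \all\ extends that of \cite{mpv}. Its models are trees in which some descendants of a world are hidden from it, an idea that appears in \cite{nedeljkovic}. Only the result on \all\ depends on \cite{nedeljkovic}. For the other logics we use assuring labels \cite{labels}, and a variant of generalized Veltman semantics that is close to the topological semantics of \cite{iwata-kurahashi}.

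\section{Preliminaries}

Formulas are built from variables and $\bot$ by $\to$ and $\rhd$. We write $\Box A$ for $\neg A\rhd\bot$ and $\Diamond A$ for $\neg(A\rhd\bot)$. The operator $\rhd$ binds more strongly than $\to$ and less strongly than the other connectives. The logic \il{} has the axiom schemata and rules of \textbf{GL} together with
\begin{gather*}
\Box(A\to B)\to A\rhd B,\qquad (A\rhd B)\wedge(B\rhd C)\to A\rhd C,\\
(A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C,\qquad A\rhd B\to(\Diamond A\to\Diamond B),\qquad \Diamond A\rhd A.
\end{gather*}
Its extensions are named after the schemata that they add:
\[
\begin{array}{ll@{\qquad}ll}
\mathsf{P_0}: & A\rhd\Diamond B\to\Box(A\rhd B), &
\mathsf{R}: & A\rhd B\to\neg(A\rhd\neg C)\rhd B\wedge\Box C,\\
\mathsf{W}: & A\rhd B\to A\rhd B\wedge\Box\neg A, &
\mathsf{M_0}: & A\rhd B\to\Diamond A\wedge\Box C\rhd B\wedge\Box C.
\end{array}
\]
The logic \il{P_0W^*} is obtained by adding $\mathsf{P_0}$, $\mathsf{M_0}$ and $\mathsf W$. The \emph{decision problem} of a logic is membership in its set of theorems. Reductions are polynomial--time many--one reductions, and \NE\ is nondeterministic time $2^{2^{\mathrm{poly}(n)}}$.

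We write $R[x]$ and $R[X]$ for the set of $R$--successors of a world $x$ or of a set $X$. A set $X$ is \emph{$R$--closed} if $R[X]\subseteq X$. It \emph{meets} a formula if one of its members forces that formula, and \emph{omits} the formula otherwise.

A \emph{Veltman frame} $(W,R,\{S_w\})$ has a transitive and conversely well--founded relation $R$, and for each $w$ a preorder $S_w$ on $R[w]$ such that $wRuRv$ implies $uS_wv$. In a model on it, $w\Vdash A\rhd B$ iff every $u\in R[w]$ forcing $A$ has an $S_w$--successor forcing $B$.

A \emph{cone frame} $(W,R,\{\mathcal C_w\})$ has $R$ as above, and for each $w$ a family $\mathcal C_w$ of $R$--closed subsets of $R[w]$ with $R[w]\in\mathcal C_w$. Members of $\mathcal C_w$ are the \emph{cones of $w$}. In a \emph{cone model}, $w\Vdash A\rhd B$ iff every cone of $w$ that meets $A$ meets $B$. Then $\Box$ has its usual meaning, and \il{} is sound. For $x\in K\in\mathcal C_w$ and $L\in\mathcal C_x$ we consider the condition
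\begin{equation}\tag{E}
\text{there is $K'\in\mathcal C_w$ with $L\subseteq K'\subseteq K$ and $R[K']\subseteq L$.}
\end{equation}
The \emph{condition for $\mathsf R$} is that (E) always holds. The \emph{condition for $\mathsf{P_0}$} is that (E) holds when $K=R[w]$, and the \emph{condition for $\mathsf{M_0}$} is that it holds when $L=R[x]$. The \emph{condition for $\mathsf W$} is that whenever $K\in\mathcal C_w$ intersects a set $U$, some $K'\in\mathcal C_w$ with $K'\subseteq K$ intersects $U$ and has $R[K']\cap U=\emptyset$.

\begin{lemma}\label{sound}
Each of the four schemata is valid in the cone frames satisfying its condition.
\end{lemma}
\begin{proof}
Let $w\Vdash A\rhd B$, $x\in K\in\mathcal C_w$ and $x\Vdash\neg(A\rhd\neg C)$. Some cone $L$ of $x$ meets $A$ and omits $\neg C$. The cone $K'$ from (E) meets $A$, so it meets $B$, and all its members force $\Box C$. This proves $\mathsf R$. For $\mathsf{M_0}$ take $L=R[x]$ in this argument. For $\mathsf{P_0}$, let $w\Vdash A\rhd\Diamond B$, let $wRx$, and let $L\in\mathcal C_x$ meet $A$. Then $K'$ meets $\Diamond B$, so $L$ meets $B$. For $\mathsf W$ take $U=\{u:u\Vdash A\}$.
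\end{proof}

The next lemma restates known facts about assuring labels \cite{labels,mikec-vukovic}.

\begin{lemma}\label{canonical}
Let $T\supseteq\il{}$ be closed under modus ponens and necessitation, and let $W_T$ consist of the maximal consistent sets containing $T$. There is a structure on $W_T$ that has all properties of a cone model except possibly converse well--foundedness, and in which $u\Vdash A$ iff $A\in u$. It satisfies the condition for each of the four schemata contained in $T$, where for $\mathsf W$ the set $U$ must be defined by a formula. Every $R$--closed set that meets $A$ meets $A\wedge\Box\neg A$.
\end{lemma}
\begin{proof}
For a set $S$ of formulas, let $I_w(S)$ consist of all $A$ such that $A\rhd\neg s\in w$ for some finite conjunction $s$ of members of $S$. This set contains $\bot$ and is closed under disjunction. It contains $A$ whenever it contains $B$ and $A\rhd B\in w$. In particular it is closed under $\Diamond$.

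Let $C_w(S)$ be the set of worlds disjoint from $I_w(S)$. These sets are the cones of $w$, and $R[w]=C_w(\emptyset)$. Members of $C_w(S)$ contain $S$. Closure of $I_w(S)$ under $\Diamond$ shows that cones are $R$--closed, so $R$ is transitive. By Lindenbaum's lemma, some member of $C_w(S)$ contains $A$ iff $A\notin I_w(S)$. This gives $u\Vdash A\Leftrightarrow A\in u$ by induction: if $A\rhd B\notin w$, the refuting cone is $C_w(\{\neg B\})$. The last claim of the lemma follows from L\"ob's axiom.

Let $x\in K=C_w(S)$ and $L=C_x(S')$. Put $S''=S\cup\{\Box\neg B:B\in I_x(S')\}$ and $K'=C_w(S'')$. Then $K'\subseteq K$ and $R[K']\subseteq L$. For $L\subseteq K'$ we show that every $A\in I_w(S'')$ is in $I_x(S')$. We have $A\rhd\neg s\vee\Diamond B\in w$ for some conjunction $s$ from $S$ and some $B\in I_x(S')$. The schema $\mathsf R$ gives $\neg(A\rhd B)\rhd\neg s\in w$, so $A\rhd B\in x$, as required. If $S=\emptyset$, then $\mathsf{P_0}$ gives $A\rhd B\in x$ as well. If $S'=\emptyset$, then $\Box\neg B\in x$, and $\mathsf{M_0}$ gives $\Diamond A\wedge\Box\neg B\rhd\neg s\in w$. Hence $\Diamond A\notin x$, that is, $A\in I_x(\emptyset)$.

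Finally, if $C_w(S\cup\{\Box\neg A\})$ omits $A$, then $A\rhd\neg s\vee\Diamond A\in w$ for some $s$. By $\mathsf W$ we get $A\rhd\neg s\in w$, so $C_w(S)$ omits $A$.
\end{proof}

In the next two sections $\delta$ is the input formula, $\Gamma$ is the set of its subformulas, and $n=|\Gamma|$. A \emph{type} is a set $t\subseteq\Gamma\setminus\{\bot\}$ that contains a formula $A\to B$ of $\Gamma$ iff $A\notin t$ or $B\in t$. A set $\Theta\subseteq\Gamma$ is \emph{$t$--closed} if $A\rhd B\in t$ and $A\in\Theta$ imply $B\in\Theta$.

\section{\PS\ algorithm for \all}

An \emph{\il{M}--frame} is a Veltman frame in which $uS_wvRz$ implies $uRz$. An \emph{\il{P}--frame} is one in which $wRxRuS_wv$ implies $uS_xv$. If $(W,R^1,\{S^1_w\})$ is a finite \il{M}--frame and $(W,R^2,\{S^2_w\})$ is an \il{P}--frame, we call the Veltman frame $(W,R^1\cap R^2,\{S^1_w\cap S^2_w\})$ an \emph{intersection frame}.

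As in \cite{nedeljkovic}, a formula belongs to \all\ if every arithmetical theory proves all its arithmetical instances. Here an arithmetical theory is an extension of Buss's $\mathsf S^1_2$ with a $\Delta^b_1$ set of axioms. We use only the following result \cite[Theorem A]{nedeljkovic}: \emph{a formula belongs to \all\ iff it is valid in all intersection frames}.

A \emph{context} is a sequence $\gamma=((t_i,\chi_i\rhd\eta_i))_{1\le i\le k}$, where the $t_i$ are types, $\chi_i\rhd\eta_i\in\Gamma$, and the $\chi_i$ are distinct. Thus $k\le n$. The algorithm checks recursively whether a type $t$ is \emph{good in $\gamma$}. This means that for every $\chi\rhd\eta\in\Gamma\setminus t$, appending $(t_{k+1},\chi_{k+1}\rhd\eta_{k+1})=(t,\chi\rhd\eta)$ to $\gamma$ gives a context $\gamma'$, and there are sets $\Gamma\supseteq\Theta_1\supseteq\dots\supseteq\Theta_{k+1}\ni\chi$ such that for each $i\le k+1$:
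\begin{enumerate}
\item $\Theta_i$ is $t_i$--closed and $\eta_i\notin\Theta_i$;
\item every $A\in\Theta_i$ belongs to a type that is contained in $\Theta_i$ and is good in $\gamma'$.
\end{enumerate}
The algorithm accepts iff some type containing $\delta$ is good in the empty context.

\begin{lemma}\label{all1}
If $\delta$ is satisfiable in an intersection frame, then the algorithm accepts.
\end{lemma}
\begin{proof}
Fix a model on such a frame. Say that a world $x$ \emph{fits} $\gamma$ if there are worlds $w_i$ of types $t_i$ and sets $K_1\supseteq\dots\supseteq K_k\supseteq R[x]$ such that, for each $i$:
\begin{itemize}
\item $w_iR^2x$, and $R[x]$ omits $\chi_i$;
\item $K_i$ is an $S_{w_i}$--closed subset of $R[w_i]$ that omits $\eta_i$.
\end{itemize}
Every world fits the empty context. We show by downward induction on $k$ that if $x$ fits $\gamma$, then its type is good in $\gamma$.

Let $x\nVdash\chi\rhd\eta$. Then $R[x]$ meets $\chi$, so $\gamma'$ is a context. Choose $u$ to be $R^1$--maximal among the members of $R[x]$ that force $\chi$ and have no $S_x$--successor forcing $\eta$. Put $w_{k+1}=x$ and $K_{k+1}=S_x[u]$. For $i\le k+1$ let
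\[
C_i=\{v\in K_i: uS^2_xv\text{ and }R^1[v]\subseteq R^1[u]\},
\]
and let $\Theta_i$ be the set of formulas of $\Gamma$ that $C_i$ meets. Then $C_1\supseteq\dots\supseteq C_{k+1}\ni u$ and $\eta_i\notin\Theta_i$.

Suppose that $v\in C_i$ and $vS_{w_i}v'$. Then $v'\in K_i$, and $R^1[v']\subseteq R^1[v]$ by the \il{M}--condition. Also $vS^2_xv'$. This is trivial for $i=k+1$, and otherwise follows from $w_iR^2xR^2v$ and the \il{P}--condition. So $v'\in C_i$, which shows that $\Theta_i$ is $t_i$--closed.

It remains to show that every $v\in C_1$ fits $\gamma'$. We have $xR^2v$, so $w_iR^2v$ for all $i$. Let $vRz$. From $xR^1uR^1z$ we get $uS^1_xz$, and from $uS^2_xvR^2z$ we get $uS^2_xz$. Hence $z\in K_{k+1}\subseteq R[x]$. Thus $z$ forces none of $\chi_1,\dots,\chi_k$, and it has no $S_x$--successor forcing $\eta$. Since $uR^1z$, the choice of $u$ gives $z\nVdash\chi$.
\end{proof}

\begin{lemma}\label{all2}
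If the algorithm accepts, then $\delta$ is satisfiable in an intersection frame.
\end{lemma}
\begin{proof}
Unfold the recursion into a finite tree. A vertex $x$ of depth $d(x)=k$ carries a type that is good in its context, which has length $k$. For each $\chi\rhd\eta\in\Gamma$ outside its type, $x$ has a \emph{cluster} of children. The cluster has one child for each pair $(i,A)$ in condition 2, and this child gets \emph{level} $i$. The root has level $0$. Thus the level $\ell(z)$ of a vertex is at most $d(z)$. Let $U(u)$ consist of the members of the cluster of $u$ and all their descendants. Define
\[
\begin{array}{ll}
xR^1z\iff d(x)<\ell(z), & uS^1_xv\iff u,v\in R^1[x]\text{ and }d(u)\le d(v),\\
xR^2z\iff z\text{ is a proper descendant of }x,\quad & uS^2_xv\iff xR^2u\text{ and }v\in U(u).
\end{array}
\]
The first line defines an \il{M}--frame, and the second an \il{P}--frame. In their intersection, $uS_xv$ iff $u,v\in R[x]$ and $v\in U(u)$. Evaluate the variables according to the types. We show by induction that each vertex forces exactly those formulas of $\Gamma$ that are in its type.

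Let $x$ have type $t$ and depth $i-1$. If $xRz$, then $\ell(z)\ge i$. So the type of $z$ is contained in the set $\Theta_i$ of the cluster of $z$, and this set is $t$--closed. If $A\rhd B\in t$ and $z\Vdash A$, then this cluster has a member of level $i$ that forces $B$. This member is an $S_x$--successor of $z$.

If $\chi\rhd\eta\in\Gamma\setminus t$, take a child $u$ of level $i$ that forces $\chi$ in the corresponding cluster. Every vertex in $U(u)$ has $(t,\chi\rhd\eta)$ as the $i$th entry of its context. So no $S_x$--successor of $u$ forces $\eta$.
\end{proof}

\begin{theorem}\label{thm-all}
The decision problem of \all\ is \PS--complete.
\end{theorem}
\begin{proof}
The recursion has depth at most $n+1$. Each call runs through the sequences $(\Theta_i)$ and the types in polynomial space. So Lemmas \ref{all1} and \ref{all2} give the upper bound.

A finite \textbf{GL}--frame becomes both an \il{M}--frame and an \il{P}--frame if $S_w$ is the reflexive closure of $R$ on $R[w]$. Hence \all\ is conservative over \textbf{GL}, which is \PS--hard \cite{chagrov-rybakov}.
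\end{proof}

\section{\ES\ and \NE\ algorithms}

In this section $\Lambda$ is one of \il{P_0}, \il{R}, \il{P_0W^*} and \il{WR}. We check whether $\delta$ is $\Lambda$--consistent. The difficulty is that each cone $K'$ supplied by (E) gives rise to new instances of (E). We keep track of them in diagrams.

\subsection{Diagrams}

A \emph{diagram} consists of a finite rooted tree, whose vertices are called \emph{regions}, and a finite set of \emph{nodes}, with the following data. A region counts as an ancestor of itself.
\begin{itemize}
\item Each node $v$ has a type $t(v)$ and a \emph{home} region $H(v)$. The \emph{content} $c(X)$ of a region is the union of the types of the nodes with home $X$.
\item Each node $v$ \emph{owns} a \emph{main} region $M(v)$, and possibly some descendants of $M(v)$.
\item Some regions $X$ are \emph{bounded}: they have a \emph{bound} $b(X)$, which is a region.
\end{itemize}
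Nodes will become worlds, and the regions owned by $v$ will generate its cones. The bound of $X$ will contain the successors of the nodes in $X$.

Let $\sqsubseteq$ be the least preorder on regions such that $Y\sqsubseteq X$ for each child $Y$ of $X$, and $M(v)\sqsubseteq H(v)$ for each node $v$. Put $\dn X=\{Y:Y\sqsubseteq X\}$.

A \emph{request} is a tuple $(w,K,x,L)$ such that $w$ owns $K$, $x$ owns $L$ and $H(x)\sqsubseteq K$. For \il{P_0} we also require $K=M(w)$. For \il{P_0W^*} we require $K=M(w)$ or $L=M(x)$. A diagram is \emph{correct} if:
\begin{itemize}
\item[(D1)] there is no node $v$ with $H(v)\sqsubseteq M(v)$;
\item[(D2)] $Y\sqsubseteq X$ implies $c(Y)\subseteq c(X)$;
\item[(D3)] a formula $A\rhd B\in\Gamma$ is in $t(v)$ iff $A\in c(X)$ implies $B\in c(X)$ for all $X$ owned by $v$;
\item[(D4)] if $X$ is bounded and $H(v)\sqsubseteq X$, then $M(v)\sqsubseteq b(X)$;
\item[(D5)] for each request $(w,K,x,L)$ and each $A\in c(L)$, the node $w$ owns a bounded region $Z\sqsubseteq K$ with $b(Z)\sqsubseteq L$ and $A\in c(Z)$.
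\end{itemize}

\begin{lemma}\label{model}
The nodes of a correct diagram form a cone model in which each $v$ forces exactly the formulas $t(v)$ from $\Gamma$. It satisfies the conditions for those of $\mathsf{P_0}$, $\mathsf{M_0}$, $\mathsf R$ that are axioms of $\Lambda$.
\end{lemma}
\begin{proof}
Put $wRx$ iff $H(x)\sqsubseteq M(w)$. This relation is transitive, and it is irreflexive by (D1). We define families $\mathcal D_w$ of $\sqsubseteq$--downward closed subsets of $\dn M(w)$, starting from the $R$--maximal nodes. The family $\mathcal D_w$ contains $\dn K$ for each $K$ owned by $w$. If $w$ owns $K$, $H(x)\sqsubseteq K$ and $D\in\mathcal D_x$, it also contains
\[
D^{w,K}=D\cup\bigcup\{\dn Z: w\text{ owns }Z,\ Z\sqsubseteq K,\ Z\text{ is bounded},\ b(Z)\in D\}.
\]
Here we impose the restrictions from the definition of a request, with $D=\dn M(x)$ in place of $L=M(x)$. Each $E\in\mathcal D_w$ gives a cone $\{v:H(v)\in E\}$ of $w$. These cones are $R$--closed, and $\dn M(w)$ gives $R[w]$.

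Clearly $D\subseteq D^{w,K}\subseteq\dn K$, and by (D4)
\begin{equation}\label{step}
H(y)\in D^{w,K}\quad\text{implies}\quad M(y)\in D.
\end{equation}
To check (E), let $E$ be $\dn K$ or $D^{w,K}$, let $H(y)\in E$, and let $F\in\mathcal D_y$. In the second case $F\subseteq\dn M(y)\subseteq D$. So $F^{w,K}\subseteq E$ in both cases, and by (\ref{step}) it gives the required cone. If we represent $R[w]$ by $\dn M(w)$ and $R[y]$ by $\dn M(y)$, the restrictions allow $F^{w,K}$ in all the instances needed for $\Lambda$.

Next we claim that each formula in the content of a member of $E\in\mathcal D_w$ is in the content of a member of $E$ owned by $w$. By (D2), only $E=D^{w,K}$ and a formula $A$ coming from $D\in\mathcal D_x$ need attention. By induction $A\in c(L)$ for some $L\in D$ owned by $x$, and we can take $L=M(x)$ if $D=\dn M(x)$. Then $(w,K,x,L)$ is a request, and (D5) proves the claim. The statement about forcing follows from the claim, (D2) and (D3) by induction on formulas.
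\end{proof}

We build diagrams step by step, starting with an unbounded root that has no owner. A region receives all its nodes, at most $n$ of them, when it is created. There are two rules.
\begin{itemize}
\item[(R1)] Take a node $v$ with $M(v)$ not yet defined, and let $Y=H(v)$. If $Y$ is unbounded, create $M(v)$ as a child of $Y$. If $Y$ is bounded, either create $M(v)$ as a child of $b(Y)$, or put $M(v)=b(Y)$. The latter is called a \emph{reuse}. Then create at most $n$ children of $M(v)$, owned by $v$. Each region created by this rule must have strictly smaller content than its parent.
\item[(R2)] Take a request $(w,K,x,L)$ such that $L$ is not the bound of $K$. Either put $L'=L$, or create a child $L'$ of $L$ that has content $c(L)$ and as yet no owner. Such a child is a \emph{refinement}. Then create a child $Z$ of $K$, owned by $w$, with bound $L'$. Such a child is an \emph{extension}.
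\end{itemize}
A new region other than an extension has the same bound as its parent, or none if the parent has none. The \emph{block} of an extension, or of the root, consists of it and of the descendants reached from it without entering another extension. So the unbounded regions form the block of the root.

The root has \emph{level} $0$. If $H(v)$ is unbounded, we put $\ell(M(v))=\ell(H(v))+1$. Every other new region has the level of its parent. In all our constructions the content of a child is contained in that of its parent. Hence levels are at most $n$. All regions in the block of an extension have the same level and the same bound.

\begin{lemma}\label{levels}
The following hold at every stage of a construction.
\begin{enumerate}
\item $\ell(b(X))>\ell(X)$ for bounded $X$, and all regions owned by $v$ have level $\ell(M(v))>\ell(H(v))$.
\item If $Y\sqsubseteq X$, then $\ell(Y)\ge\ell(X)$, with equality only if $X$ is an ancestor of $Y$.
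\item Let $Y$ be in the block of an extension $Z$, let $Y\sqsubseteq K$, and suppose that $b(Z)$ is not the bound of $K$. Then $\ell(K)<\ell(Z)$, or $K$ is a proper ancestor of $Z$.
\item Conditions \textup{(D1)} and \textup{(D4)} hold wherever $M(v)$ is defined.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 implies item 2 and (D1), and item 2 implies item 3. Item 1 is clearly preserved by (R1). In (R2) we have $\ell(L')=\ell(L)>\ell(H(x))\ge\ell(K)=\ell(Z)$.

For (D4) we maintain that $b(Y)\sqsubseteq b(X)$ for every child $Y$ of a bounded region $X$. This gives (D4) when $X$ is an ancestor of $H(v)$. Otherwise $H(v)\sqsubseteq M(u)$ for some $u$ such that $X$ is an ancestor of $H(u)$, and then $M(v)\sqsubseteq M(u)\sqsubseteq b(X)$. The maintained property needs checking only for a new extension $Z$ with a bounded parent $K$. There $b(Z)\sqsubseteq L\sqsubseteq M(x)\sqsubseteq b(K)$, by (D4) at the previous stage.
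\end{proof}

We assign two sequences of numbers to each region. If $X$ is unbounded, $\kappa(X)$ is empty. Otherwise $\kappa(X)$ is $\pi(b(X))$ followed by $\ell(X)$. The \emph{profile} $\pi(X)$ is $\kappa(X)$ followed by $|c(X)|$. By Lemma \ref{levels} there are at most $\Pi=(n+2)^{2n+1}$ profiles.

Write $\alpha\ll\beta$ if the sequences $\alpha$ and $\beta$ differ at a common position, and $\alpha$ is smaller at the first such position. Write $\alpha\le\beta$ if $\alpha\ll\beta$ or $\alpha$ is an initial segment of $\beta$. Then $\le$ is a linear order, and $\alpha\ll\beta\le\gamma$ implies $\alpha\ll\gamma$.

\begin{lemma}\label{profiles}
The following hold at every stage of a construction.
\begin{enumerate}
\item Let $Y$ be a child of $X$. If $Y$ is a refinement, then $\pi(Y)=\pi(X)$. Otherwise $\pi(Y)\ll\pi(X)$. If $Y$ is an extension, then even $\kappa(Y)\ll\pi(X)$.
\item If $v$ owns $X$, then $X=b(H(v))$ or $\pi(X)\ll\pi(H(v))$.
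\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the stage. The two items imply that $\pi(Y)\le\pi(X)$ whenever $Y\sqsubseteq X$. A region created by (R1) has the same $\kappa$ as its parent and a smaller content, so (R1) preserves both items. The claim on refinements is immediate.

For the extension $Z$ in (R2), both items follow from $\kappa(Z)\ll\pi(K)$, since $K\sqsubseteq H(w)$. Here $\kappa(Z)$ is $\pi(L)$ followed by $\ell(K)$. Let $Y=H(x)$, so that $\pi(Y)\le\pi(K)$. If $\pi(L)\ll\pi(Y)$, we are done. Otherwise $L=b(Y)$, and $Y$ is in the block of an extension $Z'$ with bound $L$. If $\ell(K)<\ell(Y)$, then $\kappa(Z)\ll\pi(Y)$, and we are done again. If $\ell(K)=\ell(Y)$, then $K$ is a proper ancestor of $Z'$ by Lemma \ref{levels}. Hence $\kappa(Z)=\kappa(Z')\ll\pi(K)$ by the induction hypothesis.
\end{proof}

When $\delta$ is consistent, we \emph{guide} the construction by a structure $W_T$ from Lemma \ref{canonical}, where $T\supseteq\Lambda$ and $W_T$ meets $\delta$. Each region $X$ gets an $R$--closed \emph{value} $\val X\subseteq W_T$, and the root gets $W_T$. For each $A\in\Gamma$ that $\val X$ meets, we choose a world $\hat v\in\val X$ forcing $A\wedge\Box\neg A$, and give $X$ a node $v$ of type $\hat v\cap\Gamma$. So $c(X)$ is the set of formulas of $\Gamma$ that $\val X$ meets. We will maintain the following:
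\begin{itemize}
\item the value of a child is contained in the value of its parent;
\item the regions owned by $v$ have cones of $\hat v$ as values, and $M(v)$ has value $R[\hat v]$;
\item $R[\val X]\subseteq\val{b(X)}$ for bounded $X$.
\end{itemize}
In (R1) we create one child of $M(v)$ for each $A\rhd B\in\Gamma\setminus t(v)$ with $B\in c(M(v))$. Its value is a cone of $\hat v$ that meets $A$ and omits $B$. These choices ensure (D2) and (D3). If $H(v)$ is unbounded, then $c(M(v))\subsetneq c(H(v))$ by the choice of $\hat v$. It remains to specify (R2), and to check (R1) when $H(v)$ is bounded. This depends on whether $\Lambda$ has $\mathsf W$.

\subsection{The logics \il{P_0W^*} and \il{WR}}

Let $\Lambda$ be one of these two logics. A construction is \emph{plain} if it makes no reuses or refinements, and applies (R2) once for each request $(w,K,x,L)$ and each $A\in c(L)$, with $A\in c(Z)$.

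In a plain construction each region other than the root has exactly one owner. It is created later than its parent, its bound and the home of its owner. So $Y\sqsubseteq X$ implies that $Y$ is not created earlier than $X$. In particular, $L$ is never the bound of $K$ in a request.

The \emph{predecessor} of $M(v)$ is $H(v)$, and that of the other regions created with it is $M(v)$. The predecessor of an extension is its bound. The \emph{history} of a region is the sequence of its iterated predecessors. By Lemma \ref{profiles}, if $X$ is the predecessor of $Y$, then $\pi(Y)\ll\pi(X)$ or $\pi(Y)$ properly extends $\pi(X)$. This relation between sequences is a strict order, the Kleene--Brouwer order. Hence histories have length at most $\Pi$.

By induction, the history of $X$ contains its parent, its bound and the home of its owner. Hence it contains all regions $K\sqsupseteq X$ other than $X$. So the requests with last entry $X$ are determined by $X$ and its history, and there are finitely many of them. It follows that plain constructions terminate.

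\begin{lemma}\label{plain}
The formula $\delta$ is $\Lambda$--consistent iff some plain construction gives a correct diagram with $\delta$ in the content of the root.
\end{lemma}
\begin{proof}
If $\delta$ is consistent, guide the construction with $T=\Lambda$. Consider a request $(w,K,x,L)$ and $A\in c(L)$. By (E) and then the condition for $\mathsf W$, there is a cone $\val Z\subseteq\val K$ of $\hat w$ that meets $A$, such that $R[\val Z]$ is contained in $\val L$ and omits $A$. We take it as the value of the extension. For every node $v$ with home in the block of $Z$, the set $R[\hat v]$ omits $A\in c(L)$. So (R1) applies without reuse. The resulting diagram is correct.

For the converse we show that the model of Lemma \ref{model} satisfies the condition for $\mathsf W$. Let $E\in\mathcal D_w$, and let $U$ be a set of nodes one of which has its home in $E$. Induction on the definition of $\mathcal D_w$ shows that this home lies in $\dn P$ for a region $P$ of one of two kinds:
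\begin{itemize}
\item $w$ owns $P$ and $\dn P\subseteq E$; in this case put $K=P$;
\item there is a request $(w,K,x,P)$ with $(\dn P)^{w,K}\subseteq E$.
\end{itemize}
Call $X\sqsubseteq K$ \emph{marked} if $w$ owns $X$ or there is a request $(w,K,y,X)$. The regions $K$ and $P$ are marked, and so is $M(y)$ whenever $H(y)\sqsubseteq K$.

Let $Y\sqsubseteq X$, where $X$ is marked and $Y$ is not. A path from $Y$ to $X$ along the generators of $\sqsubseteq$ cannot start with a step from $M(y)$ to $H(y)$, since $Y$ would then be marked. So it starts with the step to the parent of $Y$. Therefore, if $H(u)\sqsubseteq K$, the nearest marked ancestor $a(u)$ of $H(u)$ exists and is the least marked region $\sqsupseteq H(u)$.

Among the nodes $u\in U$ with $H(u)\sqsubseteq P$, choose one for which $X=a(u)$ is created as late as possible. Then $X\sqsubseteq P$. Let $E'=\dn X$ if $w$ owns $X$, and $E'=(\dn X)^{w,K}$ otherwise. Then $E'\in\mathcal D_w$ and $H(u)\in E'\subseteq E$. No member of $E'$ is created earlier than $X$.

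Suppose that $H(y)\in E'$ and $yRz$. Then $M(y)$ is marked and is created later than $X$. Since $a(z)\sqsubseteq M(y)$, the region $a(z)$ is also created later than $X$. But $H(z)\sqsubseteq M(y)\sqsubseteq X\sqsubseteq P$, using (\ref{step}) when $E'=(\dn X)^{w,K}$. So $z\notin U$, as required. Now apply Lemma \ref{sound}.
\end{proof}

\begin{theorem}\label{thm-w}
The decision problems of \il{P_0W^*} and \il{WR} are in \ES.
\end{theorem}
\begin{proof}
Guess a plain construction depth first along the predecessor relation. At a region $X$, carry out (R1) for the nodes of $X$, and (R2) for the requests with last entry $X$. Conditions (D1), (D4) and (D5) hold automatically. Conditions (D2) and (D3) are checked as regions are created, (D2) on the generators of $\sqsubseteq$. All these steps refer only to the current history, which has length at most $\Pi$. So the search uses exponential space, and Savitch's theorem applies.
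\end{proof}

\subsection{The logics \il{P_0} and \il{R}}

Let $\Lambda$ be one of these two logics, and let $\delta$ be $\Lambda$--consistent. Mikec and Vukovi\'c \cite{mikec-vukovic} proved that $\delta$ is then satisfied in a finite generalized Veltman model in which all theorems of $\Lambda$ are valid. Let $T$ be the set of formulas valid in that model. Every member of $W_T$ is the theory of one of its worlds, so $W_T$ is finite.

We guide the construction by $W_T$. Rule (R2) is applied once to each triple $(w,K,L)$ that comes from a request in which $L$ is not the bound of $K$. Consider the cones of worlds in $\val K$ that are contained in $\val L$ and meet all formulas of $c(L)$. The set $\val L$ is one of them. Let $N$ be minimal among them. If $N=\val L$, put $L'=L$. Otherwise let $L'$ be a refinement with value $N$. By (E) we can choose a cone $\val Z$ of $\hat w$ with $N\subseteq\val Z\subseteq\val K$ and $R[\val Z]\subseteq N$.

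If $H(v)$ is in the block of $Z$, then $R[\hat v]\subseteq N$ is a cone of a world in $\val K$. By minimality, either $R[\hat v]=N$, and we make a reuse, or $R[\hat v]$ omits a formula of $c(L')$, and we create $M(v)$. So (R1) can always be applied.

If the construction stops, the diagram is correct. Indeed, when $L=b(K)$, condition (D5) holds with $Z=K$, because $L\sqsubseteq K$.

\begin{lemma}\label{size}
This construction stops after creating at most $2^{2^{\mathrm{poly}(n)}}$ regions.
\end{lemma}
\begin{proof}
We bound the size at an arbitrary finite stage. A region $L$ other than the root has a \emph{seed}. If $L$ is created with an owner $x$, the seed is $H(x)$. If $L$ is a refinement, the seed is the parent of the extension created with it. The seed has smaller level than $L$. Every later owner of $L$ comes from a reuse, so its home has bound $L$. Say that $K$ is \emph{used with} $L$ if (R2) has been applied to some triple $(w,K,L)$. Lemma \ref{levels}(3) gives the following.
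\begin{itemize}
\item[($*$)] Let $K$ be used with $L$. Then either $L$ is not a refinement and $K$ is $\sqsupseteq$ its seed, or $K\sqsupseteq Y$ for some $Y$ in the block of an earlier extension with bound $L$. In the second case the parent $K'$ of that extension is the seed of $L$ or was used with $L$ earlier. Moreover $\ell(K)<\ell(K')$, or $K$ is an ancestor of $K'$.
\end{itemize}

\emph{Depth.} Let $L$ be a refinement with seed $K_0$. By ($*$) and induction, each $K$ used with $L$ has smaller level than $K_0$ or is an ancestor of $K_0$. Using $K_0$ itself with $L$ creates no refinement, by the minimality of $\val L$. So along consecutive refinements on a branch, the pairs (level, depth) of their seeds decrease lexicographically.

Let $\lambda_j$ be the largest number of regions of level at most $j$ on a branch, with $\lambda_{-1}=0$. By Lemma \ref{profiles} a branch has at most $\Pi$ regions that are not refinements. Hence $\lambda_j\le\Pi(1+n\lambda_{j-1})$, and $\lambda:=\lambda_n\le2^{\mathrm{poly}(n)}$.

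\emph{Width.} The \emph{load} of $L$ is the number of regions with bound $L$ plus the number of triples $(w,K,L)$ to which (R2) has been applied. Let $m_j$ be the maximum of $n+2$ and the loads of the regions of level at most $j$. Then $m_0=n+2$.

Fix $j$, put $m=m_j$, and let $\ell(X)\le j$. The region $X$ has at most $1+nm$ owners. It has at most $m$ children that are refinements, and at most $2n+n^2m$ children created by (R1). A $\sqsubseteq$--path from $X$ has at most $n$ steps from some $M(v)$ to $H(v)$, and between these it moves to an ancestor. So there is a number $q=m^{O(n\lambda)}$ that bounds both the number of regions $\sqsupseteq X$ and the size of any block whose levels are at most $j$.

Let $\ell(L)=j+1$. Let $T_0$ be the set of regions that are $\sqsupseteq$ the seed of $L$. Obtain $T_{i+1}$ from $T_i$ as follows: for each extension with bound $L$ and parent in $T_i$, and each $Y$ in its block, add all regions $\sqsupseteq Y$. The sets $T_i$ are upward closed, and their members have level at most $j$. Each of these members is the parent of at most $2+nm$ extensions with bound $L$. Hence $|T_0|\le q$ and $|T_{i+1}|\le(3+nm)q^2|T_i|$.

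By ($*$) and induction on the stage, each $K$ used with $L$ lies in $T_{j-\ell(K)}$. Therefore all regions with bound $L$ lie in $T_{j+1}$. This gives $m_{j+1}\le m_j^{O(n^2\lambda)}$, so $m_n\le2^{2^{\mathrm{poly}(n)}}$.

Finally take $j=n$. There are at most $q$ unbounded regions, and every region reaches one of them by at most $n$ applications of $b$. So there are at most $q(m_n+1)^n$ regions.
\end{proof}

\begin{theorem}\label{thm-r}
The decision problems of \il{P_0} and \il{R} are in co-\NE.
\end{theorem}
\begin{proof}
Apply Lemma \ref{model} to the diagram just constructed. Levels of homes increase along $R$, so each cone is determined by at most $n+1$ pairs of a node and a region. Thus a consistent formula has a cone model with doubly exponentially many worlds and cones that satisfies the condition for $\mathsf{P_0}$, respectively $\mathsf R$. We guess such a model and verify it in time polynomial in its size. By Lemma \ref{sound} only consistent formulas are accepted.
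\end{proof}

\section{Lower bounds}

In this section $n$ is a parameter given in unary. A \emph{word} is a bit string of a fixed length. It has an $n$--bit field called \emph{time}, two bits called \emph{move} and \emph{flag}, and possibly further bits. A word is \emph{last} if its time is $2^n-1$.

Let $\Phi$ be a Boolean formula on pairs of words. A \emph{run} is a sequence of words $d_0,\dots,d_{2^n-1}$ such that $d_t$ has time $t$, all flags equal the move of $d_0$, and $\Phi(d_t,d_{t'})$ holds for all $t,t'$. A \emph{system} assigns to each string of $2^n$ bits a run with this string of moves. A system is a \emph{strategy} if $d_t$ depends only on the first $t+1$ moves.

Let $\Psi_1,\Psi_2,\Psi_3$ be further Boolean formulas on pairs of words. A system is \emph{coherent} if, for each of its runs with flag $0$, each of its runs with flag $1$ and each $i$, there are words $d$ in the first run and $d'$ in the second with $\Psi_i(d,d')$.

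\begin{lemma}\label{runs}
The existence of a strategy, given $n$ and $\Phi$, is \ES--hard. For each problem in \NE\ one can compute $n,\Phi,\Psi_1,\Psi_2,\Psi_3$ from an instance in polynomial time, so that positive instances have a coherent strategy and negative instances have no coherent system.
\end{lemma}
\begin{proof}
By \cite{cks}, \ES\ equals alternating exponential time. Take an alternating machine whose computation tables have $2^p$ rows and columns. We may assume that each step is determined by a universal bit followed by an existential bit. Put $n=2p$, and let a run list the table row by row. A word holds a cell, copies of its two neighbours, and the two bits that produce its row from the previous row. The formula $\Phi$ says the following. The copies are correct. The two bits are constant in each row, and the universal bit is the move of the first word of the row. Each cell follows from the three cells above it. The first row is initial and the last is accepting. These conditions concern pairs of words and have polynomial size. A strategy exists iff the machine accepts.

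By the usual coding of computations (see \cite{tilings}), a problem in \NE\ reduces to tiling a square of side $2^{2^p}$ with a prescribed tile at $(0,0)$. Put $n=p+2$. Read the moves in the second and third quarters of a run as the binary digits of coordinates $X$ and $Y$, least significant first. Each word in these quarters has a carry bit, which says that all earlier digits of the current coordinate are $1$. Every word has a bit which says that all digits so far are $0$. The last word holds a tile, which must be the prescribed one if $X=Y=0$. The formula $\Phi$ enforces this by comparing consecutive words.

Let $d$ and $d'$ come from runs for $(X,Y)$ and $(X',Y')$. The formula $\Psi_1$ says that they have the same time, and that they either witness $(X',Y')\ne(X,Y)$ or are last words with equal tiles. The formulas $\Psi_2$ and $\Psi_3$ say the same for $(X+1,Y)$ and $(X,Y+1)$, with horizontally and vertically matching tiles. A witness is a wrong digit or an overflow at the last digit, and both can be read from the moves and the carry. A tiling gives a coherent strategy. In a coherent system, $\Psi_1$ makes the tile a function of $(X,Y)$, and $\Psi_2$ and $\Psi_3$ make this function a tiling.
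\end{proof}

We now translate these problems into formulas $\delta_1$ and $\delta_2$. Each word of a run will be carried by a world called a \emph{record}. Let $R^i[x]$ now denote the set of worlds reached from $x$ in exactly $i$ steps. From a record $x$, we obtain by $k$ applications of $\mathsf{P_0}$ the next record $x'$, with $R^k[x']\subseteq R^k[x]$. So sufficiently distant successors of $x'$ are successors of all earlier records. Closer successors of $x'$ need not obey the boxed formulas of $x$, and they can store new information.

Put $N=n+1$ and $h=N+3$. For $0<t<2^n$ let $k(t)=2+\nu$, where $2^\nu$ is the largest power of $2$ dividing $t$. Thus $2\le k(t)\le N$. Let $J=\{2,\dots,N,h\}$. We use tuples of variables $\vec p,\vec q,\vec q\,'$ for words. We also use variables $m_1,\dots,m_N$, $a,c,c_0,c_1,g_1,g_2$, and $e_{k,i}$ for $k\in J$ and $1\le i\le k$.

The conditions on time, move, flag and being last in the formulas below are Boolean formulas in $\vec p$. Operators are applied to tuples componentwise. The Boolean formula $\mathit{Next}(d,d')$ says that $d'$ has the next time after $d$ and the same flag. The Boolean formula $\mathit{Match}(d,d')$ says that if the times are equal, then $d=d'$. Put
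\[
\mathit{Copy}(A,\vec q)=\bigwedge_j\big((p_j\to\Box(A\to q_j))\wedge(\neg p_j\to\Box(A\to\neg q_j))\big).
\]
For $\delta_1$, let $\mathit{Rec}$ be the conjunction of
\begin{align*}
&\mathit{Copy}(m_1,\vec p),\qquad \text{last}\to\Diamond^{N+1}a,\\
&\neg\text{last}\wedge(k(\text{time}+1)=k)\to\mathit{Copy}(m_k,\vec p)\wedge\Diamond^ke_{k,k}\qquad(2\le k\le N),\\
&a\rhd m_1\wedge\mathit{Copy}(\top,\vec q)\wedge\Diamond\Diamond c,\qquad
c\rhd m_1\wedge\Diamond\top\wedge\Phi(\vec p,\Box\vec q).
\end{align*}
For $\delta_2$, the formula $\mathit{Rec}$ has the further conjuncts
\begin{align*}
&(\text{flag}=0)\to c_0\rhd m_1\wedge\Diamond\top\wedge\mathit{Match}(\vec p,\Box\vec q),\\
&(\text{flag}=1)\to c_1\rhd m_1\wedge\Diamond\top\wedge\mathit{Match}(\vec p,\Box\vec q\,'),\\
&\text{last}\wedge(\text{flag}=0)\to\Diamond^N\Big(\bigwedge_{i\le3}(g_1\rhd\mathit{Ch}_i)\wedge\Diamond\big((g_2\rhd g_1)\wedge\Diamond\Diamond e_{h,h}\big)\Big),\\
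&\text{last}\wedge(\text{flag}=1)\to\Diamond^{h+1}g_2,
\end{align*}
where
\[
\mathit{Ch}_i=\bigwedge_j\big((\Box q_j\vee\Box\neg q_j)\wedge(\Box q'_j\vee\Box\neg q'_j)\big)\wedge\Psi_i(\Box\vec q,\Box\vec q\,')\wedge\Diamond c_0\wedge\Diamond^3c_1.
\]
Let $\mathit{In}_h$ say that the time is $0$ and the flag equals the move. For $2\le k\le N$ put
\[
\mathit{In}_k=\Diamond^km_k\wedge\mathit{Next}(\Box^k(m_k\to\vec p),\vec p).
\]
Finally, put
\[
\rho_0=\bigwedge_{k\in J,\ \beta\in\{0,1\}}\big(e_{k,1}\rhd\mathit{Rec}\wedge\mathit{In}_k\wedge(\text{move}=\beta)\big),\qquad
\rho_i=\bigwedge_{k\in J,\ k>i}(e_{k,i+1}\rhd e_{k,i})
\]
for $0<i<h$. With the respective versions of $\mathit{Rec}$, both $\delta_1$ and $\delta_2$ are
\[
\rho_0\wedge\Diamond(\rho_1\wedge\Diamond(\cdots\Diamond(\rho_{h-1}\wedge\Diamond\Diamond e_{h,h})\cdots)).
\]
These formulas can be computed in polynomial time.

\begin{lemma}\label{extract}
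If $\delta_1$ is \il{P_0}--consistent, there is a strategy. If $\delta_2$ is \il{P_0}--consistent, there is a coherent system.
\end{lemma}
\begin{proof}
Work in $W_T$ for $T=\il{P_0}$. Condition (E) gives the following.
\begin{itemize}
\item[(P)] If $wRy$, $w\Vdash A\rhd B$, and a cone $L$ of $y$ meets $A$, then some cone $K$ of $w$ meets $B$ and has $R[K]\subseteq L$.
\end{itemize}
Choose $r_0Rr_1R\cdots Rr_h$ with $r_i\Vdash\rho_i$ for $i<h$ and $r_h\Vdash\Diamond e_{h,h}$. A \emph{record} is a world $x\Vdash\mathit{Rec}$ with $R^i[x]\subseteq R[r_i]$ for $0\le i<h$. Its word is the value of $\vec p$.

Suppose that $r_{k-1}Ry\Vdash\Diamond e_{k,k}$. Starting with the cone $R[y]$, apply (P) to $r_{k-1},\dots,r_0$ in turn. For either move $\beta$ we get a world $x'\Vdash\mathit{Rec}\wedge\mathit{In}_k$ with that move and with
\begin{equation}\label{jump}
R^k[x']\subseteq R[y],\qquad R^i[x']\subseteq R[r_i]\quad(i<k).
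\end{equation}
For $k=h$ and $y=r_h$ this gives records with time $0$.

Let $x$ be a record with time $t<2^n-1$, and put $k=k(t+1)$. Some $y\in R^{k-1}[x]\subseteq R[r_{k-1}]$ forces $\Diamond e_{k,k}$. The world $x'$ in (\ref{jump}) has $R^i[x']\subseteq R^i[x]$ for all $i\ge k$, so it is a record. By $\mathit{Copy}(m_k,\vec p)$, all worlds in $R^k[x']$ that force $m_k$ carry the word of $x$. So by $\mathit{In}_k$, the record $x'$ has time $t+1$ and the flag of $x$.

Let $x_0,\dots,x_{2^n-1}$ be obtained in this way, with words $d_t$. Every member of $R^N[x_{2^n-1}]$ is a successor of all $x_t$, and one such member $y$ forces $\Diamond a$. Fix $t$ and $t'$. By (P) there is $v\in R[x_t]$ that forces $m_1\wedge\mathit{Copy}(\top,\vec q)\wedge\Diamond\Diamond c$ and has $R[v]\subseteq R[y]$. Thus $\vec q$ has value $d_t$ throughout $R[v]$. Some $y'\in R[v]$ forces $\Diamond c$, and $x_{t'}Ry'$. By (P) there is $v'\in R[x_{t'}]$ that forces $m_1\wedge\Phi(\vec p,\Box\vec q)$ and has $\emptyset\ne R[v']\subseteq R[y']\subseteq R[v]$. Hence $\Phi(d_{t'},d_t)$. So the words form a run. Choosing one next record for each move gives a strategy.

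Now consider $\delta_2$. The last record $x$ of a run with flag $0$ yields $y_1Ry_2Ry_3$ such that $y_1\in R^N[x]$ forces all $g_1\rhd\mathit{Ch}_i$, $y_2\Vdash g_2\rhd g_1$, and $y_3\Vdash\Diamond e_{h,h}$. Since $y_3\in R^{h-1}[x]$, we can use (\ref{jump}) with $k=h$ to begin a new run. Its first record $x'$ has $R^h[x']\subseteq R[y_3]\subseteq R^h[x]\cap R[y_2]$.

Perform in this way, one after another, a run for each string of moves beginning with $0$. From the final $y_3$, begin a run for each string beginning with $1$. We claim that the resulting system is coherent.

Fix $i$, a run with flag $0$ together with its worlds $y_1$ and $y_2$, and a run with flag $1$ and last record $x'$. Some $z\in R^h[x']$ forces $\Diamond g_2$. The sets $R^h[\cdot]$ decrease from record to record, so $z$ is a successor of $y_2$ and of all records of the second run. Applying (P) to $y_2$ and then to $y_1$ gives $v\in R[y_1]$ with $v\Vdash\mathit{Ch}_i$ and $R^2[v]\subseteq R[z]$. On the nonempty set $R[v]$ the tuples $\vec q$ and $\vec q\,'$ have constant values $d$ and $d'$, and $\Psi_i(d,d')$ holds.

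The world $v$ forces $\Diamond c_0$ and is a successor of all records of the first run. Apply (P) to the one that has the time of $d$. The formula $\mathit{Match}$ shows that its word is $d$. Some $z'\in R^2[v]$ forces $\Diamond c_1$. It is a successor of all records of the second run, and $R[z']\subseteq R[v]$. So in the same way $d'$ occurs in the second run.
\end{proof}

For the converse we need a supply of Veltman frames. Let $\prec$ be a strict partial order on a set. Let $\ell$ be a bounded integer function on it, called \emph{level}, such that $x\prec y$ implies $\ell(x)\le\ell(y)$. Put $xRy$ iff $x\prec y$ and $\ell(x)<\ell(y)$. For $u,v\in R[w]$, say that $v$ is a \emph{reply of $w$ to $u$} if $\ell(v)=\ell(w)+1$ and $u\prec z$ for all $z\in R[v]$. For such $u,v$, put $uS_wv$ iff $u\preceq v$ or $v$ is a reply of $w$ to $u$.

\begin{lemma}\label{frames}
This is a Veltman frame in which $\mathsf R$ is valid. If it is finite, then $\mathsf W$ is valid too.
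\end{lemma}
\begin{proof}
Among the frame conditions only the transitivity of $S_w$ needs proof. Let $uS_wvS_wv'$. The case $u\preceq v$ is immediate, so let $v$ be a reply to $u$. If $vRv'$, then $u\prec v'$. Otherwise $\ell(v')=\ell(v)$ and $R[v']\subseteq R[v]$, so $v'$ is a reply to $u$.

Observe that $uS_wvRz$ implies $u\prec z$. Let $w\Vdash A\rhd B$ and $wRx\Vdash\neg(A\rhd\neg C)$. Take $u\in R[x]$ forcing $A$ all of whose $S_x$--successors force $C$, and take $v\Vdash B$ with $uS_wv$. Then $xS_wv$. Each $z\in R[v]$ has $u\prec z$, hence $uS_xz$. So $v\Vdash\Box C$, which proves $\mathsf R$.

For $\mathsf W$, let $w\Vdash A\rhd B$ and $wRu\Vdash A$. Take a $\prec$--maximal $u'\Vdash A$ with $uS_wu'$, and take $v\Vdash B$ with $u'S_wv$. By the observation, $v\Vdash\Box\neg A$.
\end{proof}

\begin{lemma}\label{build}
If there is a strategy, then $\delta_1$ is \il{WR}--consistent. If there is a coherent strategy, then $\delta_2$ is \il{R}--consistent.
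\end{lemma}
\begin{proof}
We build a model on a frame as in Lemma \ref{frames}. For $\delta_1$ it will be finite. Variables are false unless stated otherwise.

\emph{Stages.} We first form a tree of \emph{jump stages} and \emph{word stages}, ordered by $<$ away from the root. Each stage $s$ has a \emph{weight} $\omega(s)$, which is $0$ for word stages. The root is a jump stage of weight $h$. A jump stage has two children, one for each move. These are word stages $s$, and they carry the next word $d(s)$ prescribed by the strategy. A word stage with time $t<2^n-1$ has one child, a jump stage of weight $k(t+1)$. For $\delta_2$, a stage with a last word of flag $0$ also has one child. This is a jump stage of weight $h$, at which a new run begins.

\emph{Main worlds.} For each stage $s$ and $0\le i\le h+2$ there is a world $(s,i)$ of level $i$. Put $(s,i)\prec(s',j)$ in the following two cases:
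\begin{itemize}
\item $s=s'$ is a word stage and $i<j$;
\item $s<s'$, $i\le j$, and $\omega(s'')\le j$ whenever $s<s''\le s'$.
\end{itemize}
This is a strict partial order. If $s$ is a jump stage of weight $k$, let $(s,i)\Vdash e_{k,i}$ for $1\le i\le k$. If $s$ is a word stage, give $\vec p$ the value $d(s)$ at $(s,0)$. If its time $t$ is positive, let $(s,k(t))\Vdash m_{k(t)}$, and give $\vec p$ the preceding word as its value there. If $d(s)$ is last, let $(s,N+1)\Vdash a$. If moreover its flag is $1$, let $(s,h+1)\Vdash g_2$.

\emph{Added worlds.} Each added world has a \emph{base}, which is a main world. It has the level of its base and lies $\prec$--above it.
\begin{itemize}
\item[(i)] Let $s$ be a stage with a last word, and let $u\le s$ be a word stage of the same run. Add a chain $z_1\prec z_2\prec z_3\prec z_4$ with bases $(u,1)$, $(s,N+1)$, $(s,N+2)$, $(s,N+2)$. Let $z_1\Vdash m_1$ and $z_3\Vdash c$. Give the value $d(u)$ to $\vec p$ at $z_1$, and to $\vec q$ at $z_2,z_3,z_4$.
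\item[(ii)] For $\delta_2$, let $s<s'$ be stages with last words of flags $0$ and $1$. Add a world $g\Vdash g_1$ with base $(s,N+2)$. For each $i\le3$ add a chain $z_1\prec\dots\prec z_5$ with bases $(s,N+1)$, $(s,N+2)$, $(s',h+1)$, $(s',h+2)$, $(s',h+2)$, and put $g\prec z_2$. Let $z_2\Vdash c_0$ and $z_4\Vdash c_1$. Choose words $d$ and $d'$ in the two runs with $\Psi_i(d,d')$. Give these values to $\vec q$ and $\vec q\,'$ at $z_2,\dots,z_5$.
\item[(iii)] Let $u$ be a word stage with flag $f$. Let $z$ be a world from (i) or (ii) that forces $c$ or $c_f$ and whose base lies above $(u,0)$. Add a world with base $(u,1)$ below the top of the chain of $z$. It forces $m_1$, and $\vec p$ has value $d(u)$ there.
\end{itemize}
Take the transitive closure. Along each added edge the bases increase weakly. So a main world lies below an added world iff it is $\preceq$ the base of that world. Finally add a chain $r_0\prec\dots\prec r_h$ with $\ell(r_i)=i-1$, and put $r_i$ below all main and added worlds of level at least $i$.

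\emph{The records.} Let $u$ be a word stage with time $t$, and let $x=(u,0)$. We check that $x\Vdash\mathit{Rec}$. Jump stages have weight at least $2$, so all worlds above $x$ that force $m_1$ have base $(u,1)$. This gives $\mathit{Copy}(m_1,\vec p)$.

Strictly between two times with the same value of $k(\cdot)$ there is a time with a larger value, and a new run begins with weight $h$. So if $t>0$, the only world above $x$ that forces $m_{k(t)}$ is $(u,k(t))$. This gives $\mathit{In}_{k(t)}$, and if $t=0$ then $\mathit{In}_h$ holds. Similarly, let $d(u)$ not be last, and put $k=k(t+1)$. The worlds above $x$ that force $m_k$ belong to the two next word stages, which gives $\mathit{Copy}(m_k,\vec p)$. The chain $(u,1),\dots,(u,k-1),(s,k)$, where $s$ is the child of $u$, gives $\Diamond^ke_{k,k}$. The conjuncts with $\Diamond^{N+1}a$ and $\Diamond^{h+1}g_2$ are clear.

Worlds forcing $a$, $c$ or $c_0$ have level less than $h$. So such a world lies above $x$ only if $u$ belongs to the run that ends at its stage $s$. If $u$ has flag $1$, a world forcing $c_1$ lies above $x$ only if $u$ belongs to the run that ends at its stage $s'$, since no run follows a run with flag $1$. Thus the worlds $z_1$ from (i) are the required replies of $x$ to the worlds forcing $a$. The worlds from (iii) are the required replies to the worlds forcing $c$ or $c_f$. Each of them has exactly one successor, and $\Phi$ or $\mathit{Match}$ holds because it compares two words of one run.

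For $\delta_2$, let $d(u)$ be last with flag $0$, and use (ii) with $s=u$. The world $g$ is a reply of $(u,N+1)$ to $(s',h+1)$, so $(u,N+1)\Vdash g_2\rhd g_1$. Also $(u,N+1)\Vdash\Diamond\Diamond e_{h,h}$, since $h=N+3$. The worlds above $(u,N)$ that force $g_1$ are exactly these worlds $g$. The world $z_1$ of the $i$th chain is a reply of $(u,N)$ to $g$, and it forces $\mathit{Ch}_i$. This gives the remaining conjunct of $\mathit{Rec}$.

\emph{The chain $r_0,\dots,r_h$.} Let $s$ be a jump stage of weight $k$. Worlds of $s$ are pairwise incomparable, so for $0<i<k$ the world $(s,i)$ is a reply of $r_i$ to $(s,i+1)$. For each child $u$ of $s$, the world $(u,0)$ is a reply of $r_0$ to $(s,1)$, and it forces $\mathit{Rec}\wedge\mathit{In}_k$. So $r_i\Vdash\rho_i$ for all $i<h$. Since $r_h\Vdash\Diamond e_{h,h}$, the world $r_0$ forces $\delta_1$, respectively $\delta_2$. Now apply Lemma \ref{frames}.
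\end{proof}

\begin{theorem}\label{thm-lower}
The decision problem of every logic between \il{P_0} and \il{WR} is \ES--hard. The decision problem of every logic between \il{P_0} and \il{R} is co-\NE--hard.
\end{theorem}
\begin{proof}
By Lemmas \ref{extract} and \ref{build}, a logic in the first interval proves $\neg\delta_1$ iff there is no strategy. A logic in the second interval proves $\neg\delta_2$ iff the given instance of the problem in \NE\ is negative. The theorem follows from Lemma \ref{runs}, since \ES\ is closed under complement.
\end{proof}

Theorems \ref{thm-all}--\ref{thm-lower} combine into the following classification.

\begin{corollary}
The decision problem is \PS--complete for \all, \ES--complete for \il{P_0W^*} and \il{WR}, and co-\NE--complete for \il{P_0} and \il{R}.
\end{corollary}

For the other logics in the intervals of Theorem \ref{thm-lower}, such as \il{WP_0}, we have proved only the lower bound. We also leave open the complexity of the logics strictly between \il{WR} and \all. The logic \all\ is not finitely axiomatizable over \il{} \cite[Theorem B]{nedeljkovic}, and we do not know whether some finitely axiomatizable logic in this last interval is in \PS.

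\end{document}
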